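\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\wh}{\widehat}
\newcommand{\Lap}{\Delta}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}

\begin{document}

\title[Small first eigenvalue under sectional and Einstein conditions]{Minimal hypersurfaces with small first eigenvalue under sectional curvature and Einstein conditions}
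\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau conjectured that a closed embedded minimal hypersurface of the unit sphere $S^{n+1}$ has first eigenvalue $n$. Constant curvature one is the conjunction of two conditions, $\sec\geq 1$ and $\Ric=n$. We show that neither of them implies Yau's bound. For every $n\geq 2$ there are metrics on $S^{n+1}$ with $\sec>1$, arbitrarily $C^\infty$-close to the round one, that contain an embedded minimal hypersurface with $\lambda_1<n$. For every $n\geq 4$ there is a closed simply connected Einstein $(n+1)$-manifold with $\Ric=n$ that contains an embedded totally geodesic hypersurface with $\lambda_1<n$.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n$ of a Riemannian manifold $M^{n+1}$ is called minimal when its mean curvature is zero. If $M$ is the unit sphere, this says precisely that the ambient linear functions restrict to solutions of $\wh{\Lap}x+nx=0$, where $\wh{\Lap}$ is the Laplacian of $\Sigma$. The first nonzero eigenvalue of a closed minimal hypersurface of the sphere is therefore at most $n$. Problem 100 on Yau's list \cite{Yau} predicts that embeddedness forces equality.

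\begin{conjecture}[Yau]
\label{conj:yau}
Every closed embedded minimal hypersurface $\Sigma$ of the round unit sphere $S^{n+1}$ has $\lambda_1(\Sigma)=n$.
\end{conjecture}

The conjecture holds for the surfaces of Lawson and of Karcher--Pinkall--Sterling \cite{ChoeSoret} and for isoparametric hypersurfaces \cite{TangYan}. A recent preprint of Chen \cite{Chen}, which also surveys the current state of the problem, treats hypersurfaces of constant scalar curvature. The basic general estimate uses nothing about the sphere except its Ricci curvature.

\begin{theorem}[Choi--Wang \cite{CW}, Choi--Schoen \cite{CS}]
\label{thm:cw}
If $(M^{n+1},g)$ is closed with $\Ric_g\geq ng$, then every closed embedded minimal hypersurface $\Sigma\subset M$ has $\lambda_1(\Sigma)\geq n/2$.
\end{theorem}

In the round sphere this has been improved by amounts that depend on the second fundamental form of $\Sigma$; see \cite{DSS,JTZ,Zhao}. Zhu \cite{Zhu} asked whether $n/2$ can simply be replaced by $n$ in Theorem \ref{thm:cw}. He showed that it cannot for manifolds with boundary, by deforming the hemisphere so that $\Ric\geq n$ while the boundary is minimal and has $\lambda_1<n$. Li and Zhao \cite{LZ} modified his deformation to make the boundary strictly convex, which answered a question of Wang \cite{Wang}. Zhu suggested that a proof of Conjecture \ref{conj:yau} may need a stronger hypothesis than a lower Ricci bound, and he began to study the Einstein condition in this role.

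There are two natural ways to strengthen the inequality $\Ric_g\geq ng$:
\begin{equation*}
\text{(S)}\quad \sec_g\geq 1,\qquad\qquad \text{(E)}\quad \Ric_g=ng.
\end{equation*}
Together they say that $g$ has constant curvature one.

\begin{question}
\label{question}
Let $\Sigma$ be a closed embedded minimal hypersurface of a closed manifold $(M^{n+1},g)$. Does \textup{(S)} imply $\lambda_1(\Sigma)\geq n$? Does \textup{(E)}?
\end{question}

There is evidence in favour of both. Zhu proved, under a technical assumption, that Einstein deformations of the hemisphere with minimal boundary leave $\lambda_1$ unchanged to first order \cite{Zhu}. Under (S), the Gauss equation and the Lichnerowicz estimate give $\lambda_1\geq n$ whenever $\Sigma$ is totally geodesic, and they likewise rule out a first order decrease at the equator. Moreover, for Escobar's conjecture on the first Steklov eigenvalue, sectional curvature is known to succeed \cite{XX} where Ricci curvature fails \cite{SWW,GH}.

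We answer both parts of Question \ref{question} in the negative. Our first theorem applies in every dimension $n\geq2$, and in particular to the Clifford torus in $S^3$.

\begin{theorem}
\label{thm:sec}
Let $p,q\geq 1$ and $n=p+q$, and let
\[\Sigma=S^p(\sqrt{p/n})\times S^q(\sqrt{q/n})\subset S^{n+1}.\]
There is a smooth family of metrics $g(s)$ on $S^{n+1}$, with $g(0)$ the round metric, such that for all small $s>0$:
\begin{itemize}
\item All eigenvalues of the curvature operator of $g(s)$ are greater than $1$. In particular $\sec_{g(s)}>1$.
\item The hypersurface $\Sigma$ is minimal in $(S^{n+1},g(s))$.
\item The induced metric has $\lambda_1(\Sigma)\leq n-cs$, where $c>0$ is independent of $s$.
\end{itemize}
\end{theorem}

Thus not even a pinching condition $1\leq\sec\leq 1+\eps$ implies Yau's bound. For $n=1$ there is no such example, by Toponogov's bound on the length of a simple closed geodesic \cite{Top}.

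Under the Einstein condition the bound fails even for totally geodesic hypersurfaces.

\begin{theorem}
\label{thm:ein}
For every $n\geq4$ there are a closed simply connected manifold $(M^{n+1},g)$ and a closed connected embedded hypersurface $\Sigma\subset M$ such that:
\begin{itemize}
\item The metric is Einstein, with $\Ric_g=ng$.
\item The hypersurface $\Sigma$ is the fixed set of an isometric reflection, and hence is totally geodesic.
\item The induced metric has $\lambda_1(\Sigma)<n$.
\end{itemize}
If $n=p+q\leq 8$ with $p,q\geq2$, one may take $M=S^{p+1}\times S^q$ and $\Sigma=S^p\times S^q$.
\end{theorem}

The Einstein metrics on $S^{p+1}\times S^q$ that we use were discovered by B\"ohm \cite{Bohm}; what is new is the eigenvalue estimate. Cutting $M$ along $\Sigma$ gives an Einstein manifold with totally geodesic boundary and $\lambda_1<n$ on the boundary. So Wang's question also has a negative answer among Einstein manifolds.

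\begin{remark}
We do not settle Conjecture \ref{conj:yau}. Our theorems show that a proof of it in all dimensions cannot rest on (S) alone or on (E) alone. When $n=2$, condition (E) already forces constant curvature, and the second part of Question \ref{question} is Yau's conjecture itself. The only other case of Question \ref{question} that we leave open is (E) with $n=3$. Our examples have $\lambda_1$ close to $n$, and we do not determine the best lower bound under either hypothesis.
\end{remark}

Both proofs start from one observation. On a spherical suspension $dt^2+\sin^2t\,g_N$, the function $x=\cos t$ satisfies $\nabla^2x=-xg$ whatever the metric $g_N$ may be. It therefore solves $\wh{\Lap}x+nx=0$ on every minimal hypersurface. This gives many singular spaces on the borderline of Question \ref{question}, and they are more flexible than the sphere.

Section \ref{sec:prelim} contains notation and variation formulae. In Section \ref{sec:cone} we vary the round metric by creating a small angle deficit along a great sphere of codimension two, and we compute the effect on the eigenvalue $n$ of $\Sigma$. Theorem \ref{thm:sec} is proved in Section \ref{sec:sec} by combining two such variations. In a certain position the combination is the variation of a suspension, and a $2\times2$ matrix that governs the eigenvalue is singular. A slight rotation of the two great spheres makes its determinant negative. We then restore minimality by the two-step correction of \cite{Zhu}.

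Theorem \ref{thm:ein} is proved in Section \ref{sec:ein}, which can be read independently. B\"ohm's metrics converge to the Einstein suspension of $S^p\times S^q$, and they spiral around it as they do so. We show that the linearised Einstein equation of the suspension has a solution that moves the eigenvalue to first order. The spiralling then supplies metrics for which the change is negative.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Riemannian geometry}

Hats denote intrinsic quantities of a hypersurface $\Sigma$, and $\tr_\Sigma$ is the trace over $T\Sigma$. Given a unit normal $\nu$, we put $A(Y,Z)=g(\nabla_Y\nu,Z)$ and $H=\tr_\Sigma A$. The Laplacian is the trace of the Hessian. For ambient functions $\phi$ and $w$ we then have
\begin{equation}
\label{eq:basic}
\wh{\Lap}\phi=\tr_\Sigma\nabla^2\phi-H\pr_\nu\phi,\qquad H(\Sigma,e^{2w}g)=e^{-w}\bigl(H(\Sigma,g)+n\,\pr_\nu w\bigr).
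\end{equation}

We regard the curvature tensor $\Rm_g$ as a quadratic form on $\Lambda^2TM$, and we write $G_g$ for the inner product that $g$ induces there. The normalisation is such that $\Rm_g=G_g$ for constant curvature one. The first conclusion of Theorem \ref{thm:sec} says that $\Rm_g-G_g$ is positive definite.

\subsection{Perturbation theory}

Let $\ol g$ be the round metric on $S^{n+1}\subset\R^{n+2}$ and let $X$ be the position vector. For $e\in\R^{n+2}$ put $x_e=\langle X,e\rangle$, so that $\nabla^2x_e+x_e\ol g=0$. Consider a smooth family of metrics $g(s)=\ol g+sh+O(s^2)$, and let a prime denote $\frac{d}{ds}$ at $s=0$. Define
\begin{equation}
\cR(h)=(\Rm_g-G_g)',\qquad E_e(h)=(\nabla^2_gx_e+x_eg)'.
\end{equation}
These are linear differential operators in $h$, of orders two and one respectively, and $\cR$ commutes with isometries.

Let $\Sigma$ be a closed embedded minimal hypersurface of $(S^{n+1},\ol g)$. We associate to $h$ a bilinear form on $\R^{n+2}$,
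\begin{equation}
\label{eq:B}
B_h(e,\tilde e)=-\int_\Sigma x_{\tilde e}\,\tr_\Sigma E_e(h).
\end{equation}
For instance, the homothety $g(s)=(1-s)\ol g$ gives
\begin{equation}
\label{eq:scale}
\cR(-\ol g)=G_{\ol g},\qquad B_{-\ol g}(e,\tilde e)=n\int_\Sigma x_ex_{\tilde e}.
\end{equation}
In general $B_h$ is not symmetric. Its skew part is determined by the variation $H'$ of the mean curvature of $\Sigma$.

\begin{lemma}
\label{lem:skew}
With $\nu_e=\langle\nu,e\rangle$, we have
\[B_h(e,\tilde e)-B_h(\tilde e,e)=\int_\Sigma H'\,(x_e\nu_{\tilde e}-x_{\tilde e}\nu_e).\]
\end{lemma}

\begin{proof}
Let $\wh{\Lap}_s$ be the Laplacian of the metric that $g(s)$ induces on $\Sigma$. By \eqref{eq:basic},
\[(\wh{\Lap}_s+n)x_e=s\bigl(\tr_\Sigma E_e(h)-H'\nu_e\bigr)+O(s^2).\]
Multiply by $x_{\tilde e}$ and integrate against the induced volume form. The result is symmetric in $e$ and $\tilde e$ for each $s$. Hence $B_h(e,\tilde e)+\int_\Sigma H'\nu_ex_{\tilde e}$ is symmetric.
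\end{proof}

\subsection{Geometry of Clifford hypersurfaces}
\label{sec:clifford}

From here to the end of Section \ref{sec:sec}, $\Sigma$ is the hypersurface in Theorem \ref{thm:sec}. Let $u_0,\dots,u_p$ and $v_0,\dots,v_q$ be the standard bases of the two summands of $\R^{n+2}=\R^{p+1}\oplus\R^{q+1}$. Put $a=\sqrt{p/n}$ and $b=\sqrt{q/n}$. The points of $\Sigma$ and their normals are
\[X=a\xi+b\eta,\qquad \nu=b\xi-a\eta,\]
where $\xi=\sum\xi_iu_i$ and $\eta=\sum\eta_jv_j$ are unit vectors.

Since $|A|^2=n$, the Jacobi operator is $J=\wh{\Lap}+2n$. The eigenvalues of $S^p(a)$ begin $0,\ n,\ 2n(p+1)/p$, and similarly for $S^q(b)$. So $\ker J$ is spanned by the products $\xi_i\eta_j$. As $x_{u_i}\nu_{v_j}-x_{v_j}\nu_{u_i}=-\xi_i\eta_j$, Lemma \ref{lem:skew} gives
\begin{equation}
\label{eq:solvable}
B_h\text{ is symmetric}\quad\Longrightarrow\quad H'\perp\ker J.
\end{equation}

Let $\Gamma\subset O(n+2)$ be the group generated by the reflections in the hyperplanes $u_i^\perp$ and $v_j^\perp$ with $i,j\geq1$. It preserves $\Sigma$, and its fixed subspace is the plane
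\[\Pi=\spn(u_0,v_0).\]
For $f,\tilde f\in\Pi$ we write $f\wedge\tilde f$ for their determinant in the basis $(u_0,v_0)$.

We shall need one integral over a product of unit spheres.

\begin{lemma}
\label{lem:int}
Let $j,l\geq0$ with $j+l\geq1$, and let $D=\{\xi_0+\eta_0>0\}\subset S^j\times S^l$. Then $\bigl(\int_D\xi_0,\int_D\eta_0\bigr)$ is a positive multiple of $(l,j)$.
\end{lemma}

\begin{proof}
Put $y=\xi_0+\eta_0$. We have $\Lap(\xi_0-\eta_0)=-j\xi_0+l\eta_0$ and
\[\langle\nabla y,\nabla(\xi_0-\eta_0)\rangle=(1-\xi_0^2)-(1-\eta_0^2)=y(\eta_0-\xi_0).\]
These identities hold also when $j=0$ or $l=0$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Integration by parts gives
\[\int\chi(y/\eps)\,(j\xi_0-l\eta_0)=\int\frac y\eps\,\dot\chi(y/\eps)\,(\eta_0-\xi_0).\]
The integrand on the right is bounded and tends to zero pointwise as $\eps\to0$. Thus $j\int_D\xi_0=l\int_D\eta_0$. Since $\int_D(\xi_0+\eta_0)>0$, the lemma follows.
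\end{proof}

\section{Deformations of the round metric}
\label{sec:cone}

\subsection{Cone directions}

Let $P\subset\R^{n+2}$ be a $2$-plane, with orthogonal projection $\pi_P$. Choose orthonormal coordinates $y_1,y_2$ on $P$ and write $y_1+iy_2=\varrho e^{i\varphi}$. The set $S_P=\{\varrho=0\}$ is a great sphere of codimension two in $S^{n+1}$. If $r$ is the distance from $S_P$, then $\varrho=\sin r$ and
\[\ol g=dr^2+\sin^2r\,d\varphi^2+\cos^2r\,\ol g_{S^{n-1}}.\]
Our basic variation is
\begin{equation}
k_P=-\varrho^2\,d\varphi^2.
\end{equation}
The metric $\ol g+sk_P$ has curvature one away from $S_P$, and cone angle $2\pi\sqrt{1-s}$ along it. The tensor $k_P$ is smooth away from $S_P$, with $|k_P|=1$ and $|\nabla k_P|\leq C/\varrho$. In particular $k_P\in W^{1,1}$.

\begin{lemma}
\label{lem:cone}
The variation $k_P$ has the following properties:
\begin{itemize}
\item The distribution $\cR(k_P)$ is a measure with values in the nonnegative quadratic forms.
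\item Away from $S_P$ we have $E_e(k_P)=-x_{\pi_Pe}\,d\varphi^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z(r)=\chi(r/\eps)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $zk_P$ is smooth and tends to $k_P$ in $L^1$ as $\eps\to0$. The metric $\ol g+szk_P$ is a doubly warped product whose circle factor has radius $\sin r\,\sqrt{1-sz}$. Its curvature operator is diagonal in an adapted orthonormal frame. The eigenvalues on $\pr_r\wedge\pr_\varphi$ and on $\pr_\varphi\wedge TS^{n-1}$ are respectively
\[1+\tfrac s2(\ddot z+2\dot z\cot r)+O(s^2)\qquad\text{and}\qquad 1-\tfrac s2\,\dot z\tan r+O(s^2),\]
and all the others equal $1$. The form $\omega=\sin r\,dr\wedge d\varphi=dy_1\wedge dy_2/\cos r$ is smooth near $S_P$, and
\[\cR(zk_P)=\tfrac12(\ddot z+2\dot z\cot r)\,\omega\otimes\omega\]
up to an error that is uniformly bounded and supported in $\{r\leq\eps\}$. The coefficient of $\omega\otimes\omega$ depends only on $r$, is supported in $\{r\leq\eps\}$, and is bounded in $L^1(S^{n+1})$. Moreover
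\[\int_0^\eps(\ddot z+2\dot z\cot r)\sin r\cos^{n-1}r\,dr\longrightarrow\int_0^1(r\ddot\chi+2\dot\chi)\,dr=1.\]
Hence $\cR(k_P)$ is $\pi\,\omega\otimes\omega$ times the volume measure of $S_P$.

For the second point, the cone over $g=\ol g+sk_P$ is the product of $P^\perp$ with the surface $d\varrho^2+(1-s)\varrho^2d\varphi^2$. The tensor $\nabla_g^2x_e+x_eg$ is the restriction of the Hessian of the linear function $x_e$ on this cone. The Hessian vanishes if $e\in P^\perp$. If $e\in P$, its only nonzero component is the $\varphi\varphi$ component, which is $\pr_\varphi^2x_e+(1-s)\varrho\,\pr_\varrho x_e=-sx_e$.
\end{proof}

Suppose now that $S_P$ is transverse to $\Sigma$; this includes the case where they are disjoint. Then $1/\varrho$ is integrable on $\Sigma$, and \eqref{eq:B} makes sense for $h=k_P$. We denote the result by $B_P$:
\begin{equation}
\label{eq:BP}
B_P(e,\tilde e)=\int_\Sigma x_{\pi_Pe}\,x_{\tilde e}\,|\wh\nabla\varphi|^2.
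\end{equation}
For two families of planes, this integral reduces to an integral over half of a cross-section of $\Sigma$. For a unit vector $f\in\Pi$, define vectors in $\Pi$ by
\begin{equation}
\label{eq:m}
m_1(f)=\pi\int_{\Sigma\cap\{\xi_1=0,\ x_f>0\}}\pi_\Pi X,\qquad m_2(f)=\pi\int_{\Sigma\cap\{\eta_1=0,\ x_f>0\}}\pi_\Pi X.
\end{equation}

\begin{lemma}
\label{lem:section}
Let $f\in\Pi$ be a unit vector other than $\pm bu_0\pm av_0$. Put $P_1=\spn(f,u_1)$ and $P_2=\spn(f,v_1)$. Then for $i=1,2$ the sphere $S_{P_i}$ is transverse to $\Sigma$, and
\[B_{P_i}(e,\tilde e)=\langle e,f\rangle\,\langle\tilde e,m_i(f)\rangle\qquad\text{for all }e,\tilde e\in\Pi.\]
\end{lemma}

\begin{proof}
We treat $P=P_1$; the other case follows by exchanging the two factors. If $S_P$ is tangent to $\Sigma$ at $X$, then $X\perp P$ and $\nu\in P$. The first condition gives $\xi_1=0$, so $\nu\perp u_1$ and $\nu=\pm f$. This forces $f=\pm bu_0\pm av_0$, which we have excluded.

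Take $y_1=x_f$ and $y_2=x_{u_1}=a\xi_1$. Away from $Z=\Sigma\cap\{y_2=0,\ y_1\leq0\}$, choose the branch $\varphi\in(-\pi,\pi)$. The imaginary part of $e^{-i\varphi}(\wh\Lap+n)(\varrho e^{i\varphi})=0$ reads $\varrho\,\wh\Lap\varphi+2\langle\wh\nabla\varrho,\wh\nabla\varphi\rangle=0$. Therefore $w=\varphi y_2$ satisfies
\[(\wh\Lap+n)w=2\langle\wh\nabla\varphi,\wh\nabla y_2\rangle+y_2\wh\Lap\varphi=2y_1|\wh\nabla\varphi|^2\qquad\text{on }\Sigma\setminus Z.\]
The function $w$ extends by zero to a Lipschitz function on $\Sigma$. Along $Z\setminus S_P$ it agrees to first order with $\pi|y_2|$, and $|\wh\nabla y_2|=1$ there. Apply Green's formula to $w$ and $x_{\tilde e}$ on $\Sigma\setminus(Z\cup\{\varrho\leq\eps\})$. By transversality, $\Sigma\cap\{\varrho=\eps\}$ has area $O(\eps)$ and contributes nothing in the limit. We obtain
\[2\int_\Sigma y_1x_{\tilde e}|\wh\nabla\varphi|^2+2\pi\int_Zx_{\tilde e}=0.\]
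The antipodal map shows that $-\pi\int_Zx_{\tilde e}=\langle\tilde e,m_1(f)\rangle$. Finally, $\pi_Pe=\langle e,f\rangle f$ for $e\in\Pi$.
\end{proof}

\subsection{Smoothing}

The inequality $\cR(h)\geq0$ is linear and invariant under rotations. This lets us remove the singularity of $k_P$ by averaging.

\begin{lemma}
\label{lem:smooth}
Suppose that $P$ is $\Gamma$-invariant and that $S_P$ is transverse to $\Sigma$. Then there are smooth $\Gamma$-invariant symmetric $2$-tensors $h$ on $S^{n+1}$ with $\cR(h)\geq0$ and with $B_h$ arbitrarily close to $B_P$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a smooth probability density on $SO(n+2)$ that is supported near the identity and invariant under conjugation by $\Gamma$. Put
\[h=\int\kappa(Q)\,Q_*k_P\,dQ=\int\kappa(Q)\,k_{QP}\,dQ.\]
This tensor is $\Gamma$-invariant. Averaging in this way turns any integrable tensor field into a smooth one, because derivatives along Killing fields fall on $\kappa$ and the action is transitive. It also commutes with $\nabla$ and with $\cR$. So $\cR(h)\geq0$ by Lemma \ref{lem:cone}. Since $k_P\in W^{1,1}$, we have $E_e(h)=\int\kappa(Q)E_e(k_{QP})\,dQ$ at every point, and Fubini's theorem gives
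\[B_h=\int\kappa(Q)\,B_{QP}\,dQ.\]

It remains to see that $B_{QP}\to B_P$ as $Q$ tends to the identity. The integrand in \eqref{eq:BP} converges almost everywhere and is bounded by $C/\varrho$, where $\varrho$ is taken with respect to $QP$. By transversality, $\int_\Sigma\varrho^{-3/2}$ is bounded for $Q$ near the identity. The integrands are therefore uniformly integrable, and the integrals converge.
\end{proof}

\section{Deformations of the sphere with sectional curvature bound}
\label{sec:sec}

\subsection{An explicit pair of cone directions}

We first solve the linearised problem.

\begin{proposition}
\label{prop:explicit}
There is a smooth symmetric $2$-tensor $h$ on $S^{n+1}$ such that:
\begin{itemize}
\item The form $\cR(h)$ is positive definite at every point.
\item The form $B_h$ is symmetric.
\item There is a vector $e\in\Pi$ with $B_h(e,e)<0$.
\end{itemize}
\end{proposition}

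\begin{proof}
Let $f_*=bu_0+av_0$, so that $x_{f_*}=ab(\xi_0+\eta_0)$ on $\Sigma$. The cross-sections in \eqref{eq:m} are $S^{p-1}(a)\times S^q(b)$ and $S^p(a)\times S^{q-1}(b)$, and $\pi_\Pi X=(a\xi_0,b\eta_0)$. Write $\sim$ for equality up to a positive factor. By Lemma \ref{lem:int},
\[m_1(f_*)\sim\bigl(aq,\ b(p-1)\bigr),\qquad m_2(f_*)\sim\bigl(a(q-1),\ bp\bigr),\]
while $f_*\sim(aq,\ bp)$. It follows that
\[f_*\wedge m_1(f_*)\sim-q,\qquad f_*\wedge m_2(f_*)\sim p,\qquad m_1(f_*)\wedge m_2(f_*)\sim n-1.\]

The set $\{x_{f_*}=0\}$ has measure zero in each cross-section, so $m_1$ and $m_2$ are continuous at $f_*$. Rotate $f_*$ through a small positive angle to get $f_1$, and through a small negative angle to get $f_2$. With $m_i=m_i(f_i)$ we then have
\begin{equation}
\label{eq:signs}
f_1\wedge m_1<0<f_2\wedge m_2,\qquad m_1\wedge m_2>0,\qquad f_1\wedge f_2<0.
\end{equation}

The planes $P_1=\spn(f_1,u_1)$ and $P_2=\spn(f_2,v_1)$ are $\Gamma$-invariant. By Lemma \ref{lem:section}, the restriction of $B_{P_1}+cB_{P_2}$ to $\Pi$ has matrix $f_1m_1^T+c\,f_2m_2^T$. This matrix is symmetric exactly when
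\[f_1\wedge m_1+c\,f_2\wedge m_2=0.\]
By \eqref{eq:signs}, this equation has a unique solution $c_0$, and $c_0>0$. The determinant of the matrix is then
\[c_0\,(f_1\wedge f_2)(m_1\wedge m_2)<0.\]

Now replace $k_{P_1}$ and $k_{P_2}$ by smooth tensors $h_1$ and $h_2$ from Lemma \ref{lem:smooth}. Symmetry of $B_{h_1}+cB_{h_2}$ on $\Pi$ is again one linear equation for $c$, with nearly the same coefficients. If the approximation is good enough, its solution $c$ is close to $c_0$, hence positive, and the determinant is still negative. For this $c$ put $h_0=h_1+ch_2$. Then $\cR(h_0)\geq0$, and $B_{h_0}$ restricts to an indefinite symmetric form on $\Pi$.

The form $B_{h_0}$ is $\Gamma$-invariant. So in the basis $u_i,v_j$, all of its off-diagonal entries vanish except for the two that pair $u_0$ with $v_0$. Thus $B_{h_0}$ is symmetric on $\R^{n+2}$. By \eqref{eq:scale}, the tensor $h=h_0-\delta\ol g$ has all three properties for small $\delta>0$.
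\end{proof}

\subsection{Restoring minimality}

As in \cite{Zhu}, we remove the mean curvature to first order with a diffeomorphism, and then exactly with a conformal factor. Error terms below are measured in every $C^k$ norm.

\begin{proof}[Proof of Theorem \ref{thm:sec}]
Take $h$ and $e$ from Proposition \ref{prop:explicit}, and let $H'$ be the variation of the mean curvature of $\Sigma$ under $\ol g+sh$. By \eqref{eq:solvable} there is a smooth function $\psi$ on $\Sigma$ with $J\psi=H'$. Extend $\psi\nu$ to a vector field on $S^{n+1}$, let $\Phi_s$ be its flow, and put
\[g_1(s)=\Phi_s^*(\ol g+sh).\]
The normal variation $\psi\nu$ changes the mean curvature by $-J\psi$. Hence $H_s=H(\Sigma,g_1(s))$ is $O(s^2)$.

Let $\nu_s$ be the unit normal of $\Sigma$ for $g_1(s)$. Fix a smooth function $d$ on $S^{n+1}$ with $d=0$ and $\pr_\nu d=1$ on $\Sigma$, and a continuous linear extension operator $\mathcal E:C^\infty(\Sigma)\to C^\infty(S^{n+1})$. Define
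\[w_s=-d\cdot\mathcal E\Bigl(\frac{H_s}{n\,\pr_{\nu_s}d}\Bigr),\qquad g(s)=e^{2w_s}g_1(s).\]
By \eqref{eq:basic}, $\Sigma$ is minimal for $g(s)$. Since $w_s=O(s^2)$ and $\Rm_{\ol g}-G_{\ol g}=0$, we have
\[\Rm_{g(s)}-G_{g(s)}=s\,\cR(h)+O(s^2).\]
This is positive definite for small $s>0$.

In the same way, the function $\phi_s=x_e\circ\Phi_s$ satisfies $\nabla^2_{g(s)}\phi_s+\phi_s\,g(s)=sE_e(h)+O(s^2)$. We take the trace over the minimal hypersurface $\Sigma$ and find
\[(\wh\Lap_s+n)\phi_s=s\,\tr_\Sigma E_e(h)+O(s^2).\]
Integrating shows that the mean value $\mu_s$ of $\phi_s$ on $\Sigma$ is $O(s)$. Multiplying by $\phi_s$ and integrating then gives, in the metric induced by $g(s)$,
\[\int_\Sigma|\wh\nabla\phi_s|^2-n\int_\Sigma(\phi_s-\mu_s)^2=s\,B_h(e,e)+O(s^2).\]
Therefore
\[\lambda_1(\Sigma,g(s))\leq n+s\,\frac{B_h(e,e)}{\int_\Sigma x_e^2}+O(s^2).\]
Since $B_h(e,e)<0$, the proof is complete.
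\end{proof}

\section{Einstein metrics}
\label{sec:ein}

In this section $p,q\geq2$ and $n=p+q\leq8$, until the last paragraph. The letters $a,b,u$ now denote functions of a variable $t$, and dots denote derivatives in $t$. Positive constants $c$ and $C$ depend only on $p$ and $q$.

\subsection{Doubly warped products}

The metric
\begin{equation}
\label{eq:warped}
g=dt^2+a(t)^2\,\ol g_{S^p}+b(t)^2\,\ol g_{S^q}
\end{equation}
satisfies $\Ric_g=ng$ if and only if
\begin{gather*}
p\frac{\ddot a}a+q\frac{\ddot b}b=-n,\\
\frac{\ddot a}a+(p-1)\frac{\dot a^2-1}{a^2}+q\frac{\dot a\dot b}{ab}=-n,\qquad
\frac{\ddot b}b+(q-1)\frac{\dot b^2-1}{b^2}+p\frac{\dot a\dot b}{ab}=-n.
\end{gather*}
We separate the size of the orbits from their shape by writing
\[a=\sqrt{\tfrac{p-1}{n-1}}\;\rho\,e^{qu},\qquad b=\sqrt{\tfrac{q-1}{n-1}}\;\rho\,e^{-pu}.\]
Define a potential and an energy by
\[V(u)=\frac{n-1}{2npq}\bigl(qe^{2pu}+pe^{-2qu}-n\bigr),\qquad F=\tfrac12\rho^2\dot u^2+V(u).\]
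The function $V$ is uniformly convex, with $V(0)=V_u(0)=0$ and $V_{uu}(0)=2(n-1)$. The Einstein equations become
\begin{gather}
\ddot\rho=-\rho\,(1+pq\,\dot u^2),\label{eq:rho}\\
\ddot u+n\frac{\dot\rho}\rho\,\dot u+\frac{V_u(u)}{\rho^2}=0,\label{eq:u}\\
\dot\rho^2+\rho^2=1+\frac{2pq}{n-1}\,F.\label{eq:constraint}
\end{gather}
The solution $\rho=\sin t$, $u=0$ is the Einstein suspension of $S^p\times S^q$. From \eqref{eq:u} we compute
\begin{equation}
\label{eq:mono}
\dot F=-(n-1)\rho\dot\rho\,\dot u^2,\qquad \frac d{dt}\bigl(\rho^{2n-2}F\bigr)=2(n-1)\rho^{2n-3}\dot\rho\,V(u).
\end{equation}
So while $\rho$ increases, $F$ is nonincreasing and $\rho^{2n-2}F$ is nondecreasing.

\subsection{B\"ohm's metrics}

We use the following local existence result \cite{Bohm,EW}. For each $\beta>0$ and each real Einstein constant, there is a unique solution for small $t\geq0$ with
\[a(0)=0,\qquad\dot a(0)=1,\qquad b(0)=\beta,\qquad\dot b(0)=0\]
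for which \eqref{eq:warped} is a smooth Einstein metric near $\{0\}\times S^q\subset\R^{p+1}\times S^q$. The functions $a,b,\dot a,\dot b$ depend continuously on $t$, on $\beta$ and on the Einstein constant.

The next proposition is due to B\"ohm \cite{Bohm}. We need to control a sign in it, so we include a version of his winding argument.

\begin{proposition}[B\"ohm]
\label{prop:bohm}
There is a sequence of solutions of \eqref{eq:rho}--\eqref{eq:constraint}, each defined on an interval $(0,2T)$ with $T\leq\pi/2$, such that:
\begin{itemize}
\item The functions $\rho$ and $u$ are even about $T$, and $\rho$ increases from $0$ on $(0,T)$.
\item The metric \eqref{eq:warped} closes up smoothly on $S^{p+1}\times S^q$, with $S^p$ collapsing at both ends.
\item The numbers $\eps=u(T)$ are positive and tend to zero along the sequence.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the solution with parameter $\beta$ and Einstein constant $n$. For small $t>0$ it has $\dot\rho>0$ and $u<0<\dot u$. By \eqref{eq:constraint} and \eqref{eq:mono}, it can be continued as long as $\dot\rho\geq0$. Equation \eqref{eq:rho} gives $\dot\rho\sin t\leq\rho\cos t$. Hence $\dot\rho$ has a first zero $T\leq\pi/2$. Since $\ddot\rho(T)<0$, the time $T$ depends continuously on $\beta$. By \eqref{eq:constraint}, $\rho(T)\geq1$.

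We claim that, as $\beta\to0$,
\begin{equation}
\label{eq:small}
F\to0\quad\text{uniformly on }I_\beta=\{t\leq T:\rho(t)\geq\sqrt\beta\}.
\end{equation}
The metric $\beta^{-2}g$ has parameter $1$ and Einstein constant $n\beta^2$, and $F$ is invariant under scaling. So for small $\beta$, continuous dependence gives a time $t_0\in(0,T)$ with $\rho(t_0)\leq C\beta$ and $F(t_0)\leq C$. Then $F$, $|u|$ and $\dot\rho$ are at most $C$ on $[t_0,T]$. Introduce a new variable by $d\sigma=dt/\rho$. We have
\[(\log\rho)_\sigma=\dot\rho,\qquad u_{\sigma\sigma}+(n-1)\dot\rho\,u_\sigma+V_u(u)=0,\qquad F=\tfrac12u_\sigma^2+V(u).\]
For a small fixed $\delta>0$, the function $\tilde F=F+\delta uu_\sigma$ is comparable to $F$, and
\[\tilde F_\sigma=-\bigl((n-1)\dot\rho-\delta\bigr)u_\sigma^2-\delta(n-1)\dot\rho\,uu_\sigma-\delta uV_u(u).\]
Where $t\geq t_0$ and $\rho\leq1/2$, we have $1/2\leq\dot\rho\leq C$, and both $V(u)$ and $uV_u(u)$ are comparable to $u^2$. So $\tilde F_\sigma\leq-c\tilde F$ there, if $\delta$ is small enough. This gives $F\leq C(\beta/\rho)^c$ on that range. Since $F$ is nonincreasing, \eqref{eq:small} follows. The bound $\dot\rho\leq C$ also shows that the $\sigma$-length of $I_\beta$ tends to infinity.

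By uniqueness for \eqref{eq:u}, the vector $(u,-u_\sigma)$ never vanishes. Let $\theta$ be its argument, chosen continuously with $\theta\in(\pi,3\pi/2)$ for small $t$. Then $\theta(T)$ is a continuous function of $\beta$, and
\[\theta_\sigma=\frac{u_\sigma^2+(n-1)\dot\rho\,uu_\sigma+uV_u(u)}{u^2+u_\sigma^2}.\]
This is positive whenever $u_\sigma=0$, so $\theta>\pi$ throughout. On $I_\beta$ we have $0\leq\dot\rho\leq1+o(1)$ and $uV_u(u)=(2(n-1)+o(1))u^2$. The assumption $n\leq8$ gives $(n-1)^2<8(n-1)$, so $\theta_\sigma\geq c$ on $I_\beta$ for small $\beta$. Therefore $\theta(T)\to\infty$ as $\beta\to0$.

It follows that $\theta(T)\in2\pi\mathbb Z$ for a sequence of parameters $\beta\to0$. For these, $u(T)>0$ and $\dot u(T)=\dot\rho(T)=0$. The solution is then even about $T$, so it closes up smoothly at $2T$ just as it does at $0$. Finally, $u(T)\to0$ by \eqref{eq:small}.
\end{proof}

\subsection{The linearised solution}

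Translate $t$ so that each solution in Proposition \ref{prop:bohm} is even about $\pi/2$, and consider only the half $t\leq\pi/2$. At $t=\pi/2$ we have
\[\rho=1+O(\eps^2),\qquad\dot\rho=0,\qquad u=\eps,\qquad\dot u=0.\]
Solutions of \eqref{eq:rho} and \eqref{eq:u} depend smoothly on their initial data. Hence $\rho\to\sin t$ and $u/\eps\to U$ in $C^1$ on compact subsets of $(0,\pi/2]$, where
\begin{equation}
\label{eq:U}
LU:=\ddot U+n\cot t\;\dot U+\frac{2(n-1)}{\sin^2t}\,U=0,\qquad U(\tfrac\pi2)=1,\qquad\dot U(\tfrac\pi2)=0.
\end{equation}
The second identity in \eqref{eq:mono} gives a bound that holds all the way to the collapsing orbit:
\begin{equation}
\label{eq:bound}
F\leq C\eps^2\rho^{2-2n},\qquad\text{and so}\qquad|u|+\rho|\dot u|\leq C\eps\rho^{1-n}.
\end{equation}
In the limit, $U\sin^{n-1}t$ and $\dot U\sin^nt$ are bounded on $(0,\pi/2]$.

The function $U$ changes sign infinitely often as $t\to0$. We can nevertheless determine the sign of the integral that we need.

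\begin{lemma}
\label{lem:sign}
We have $\displaystyle\int_0^{\pi/2}\dot U\,\sin^nt\,\cos t\,dt>0$.
\end{lemma}

\begin{proof}
For $k\geq n-1$ put $I_k=\int_0^{\pi/2}U\sin^kt\,dt$. By \eqref{eq:U}, the derivative of $\dot U\sin^nt$ is $-2(n-1)U\sin^{n-2}t$. An integration by parts shows that the integral in the lemma equals $2(n-1)I_{n-1}$.

For $j\geq1$ we compute
\[L(\sin^jt)=\bigl(j(j+n-1)+2(n-1)\bigr)\sin^{j-2}t-j(j+n)\sin^jt.\]
Multiply by $U\sin^nt$ and integrate by parts twice. The boundary terms vanish at $\pi/2$, and they are $O(t^j)$ as $t\to0$. Hence
\[\bigl(j(j+n-1)+2(n-1)\bigr)I_{n+j-2}=j(j+n)\,I_{n+j}.\]
So the numbers $I_{n-1},I_{n+1},I_{n+3},\dots$ are positive multiples of one another. For large $k$ the weight $\sin^kt$ concentrates at $\pi/2$, where $U=1$, and thus $I_k>0$. Therefore $I_{n-1}>0$.
\end{proof}

\subsection{The eigenvalue estimate}

\begin{proof}[Proof of Theorem \ref{thm:ein}]
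Give $M=S^{p+1}\times S^q$ one of the metrics of Proposition \ref{prop:bohm}. A reflection of the factor $S^p$ in \eqref{eq:warped} is an isometry of $M$. Its fixed set is a hypersurface $\Sigma\cong S^p\times S^q$, with induced metric
\[dt^2+a^2\,\ol g_{S^{p-1}}+b^2\,\ol g_{S^q}.\]
The volume density of $\Sigma$ is a constant multiple of $W=\rho^{n-1}e^{-qu}$.

Every smooth function $\phi$ on $\Sigma$ satisfies $\int_\Sigma(\wh\Lap\phi)^2\geq\lambda_1(\Sigma)\int_\Sigma|\wh\nabla\phi|^2$. It is therefore enough to find a smooth $\phi=\phi(t)$, odd about $\pi/2$, for which
\[\mathcal Q=\int_{t\leq\pi/2}\bigl((\wh\Lap\phi)^2-n\dot\phi^2\bigr)W\,dt\]
is negative.

Put $r=\eps^{2/(2n-1)}$. This scale is chosen so that
\begin{equation}
\label{eq:r}
\eps r^{1-n}\to0\qquad\text{and}\qquad r^n/\eps\to0.
\end{equation}
By \eqref{eq:bound}, the functions $F$, $u$ and $\rho\dot u$ tend to zero uniformly on $\{\rho\geq r\}$. By \eqref{eq:constraint}, $\dot\rho^2+\rho^2\to1$ uniformly there. Fix a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and define $\phi$ by
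\[\dot\phi=\chi(\rho/r)\,\rho,\qquad\phi(\pi/2)=0.\]
This function is constant near each collapsing orbit, so it is smooth on $\Sigma$. Its Laplacian is
\[\wh\Lap\phi=\ddot\phi+\frac{\dot W}{W}\dot\phi=\chi(\rho/r)\,(n\dot\rho-q\rho\dot u)+\rho\,\frac{d}{dt}\chi(\rho/r).\]

The interval $\{r\leq\rho\leq2r\}$ has length $O(r)$, and on it $\wh\Lap\phi$ is bounded and $W=O(r^{n-1})$. It contributes $O(r^n)$ to $\mathcal Q$. On $\{\rho\geq2r\}$ we use \eqref{eq:rho} to write the integrand as
\[\bigl((n\dot\rho-q\rho\dot u)^2-n\rho^2\bigr)W=\frac d{dt}\bigl(n\rho^n\dot\rho\,e^{-qu}\bigr)+q\bigl((np+q)\rho\dot u-n\dot\rho\bigr)\rho^n\dot u\,e^{-qu}.\]
The first term integrates to $O(r^n)$, because $\dot\rho(\pi/2)=0$. Thus
\[\frac{\mathcal Q}\eps=O\Bigl(\frac{r^n}\eps\Bigr)+q\int_{\{\rho\geq2r,\ t\leq\pi/2\}}\bigl((np+q)\rho\dot u-n\dot\rho\bigr)\,\frac{\rho^n\dot u}\eps\,e^{-qu}\,dt.\]
The domain of integration lies in $(0,\pi/2]$ and exhausts it in the limit. By \eqref{eq:bound} the integrand is uniformly bounded, and it converges pointwise to $-n\dot U\sin^nt\cos t$. So \eqref{eq:r} and Lemma \ref{lem:sign} give
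\[\lim\frac{\mathcal Q}\eps=-nq\int_0^{\pi/2}\dot U\,\sin^nt\,\cos t\,dt<0.\]
Since $\eps>0$, we conclude that $\lambda_1(\Sigma)<n$ for all but finitely many metrics in the sequence. This proves the theorem for $4\leq n\leq8$.

Finally let $n\geq9$. Take a five-dimensional example $(M_0,\Sigma_0)$, so that $M_0$ has Einstein constant $4$ and $\lambda_1(\Sigma_0)<4$. Give $S^{n-4}$ the round metric with Einstein constant $4$. Then $M_0\times S^{n-4}$ is Einstein, the hypersurface $\Sigma_0\times S^{n-4}$ is the fixed set of an isometric reflection, and its first eigenvalue is at most $\lambda_1(\Sigma_0)$. Multiplying the metric by $4/n$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bohm} C. B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. \textbf{134} (1998), 145--176.

\bibitem{Chen} R. Chen, \emph{Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with constant scalar curvature}, arXiv:2611.26893.

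\bibitem{ChoeSoret} J. Choe and M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in $S^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--281.

\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

\bibitem{CW} H. I. Choi and A. N. Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. \textbf{18} (1983), 559--562.

\bibitem{DSS} J. A. J. Duncan, Y. Sire and J. Spruck, \emph{An improved eigenvalue estimate for embedded minimal hypersurfaces in the sphere}, arXiv:2308.12235.

\bibitem{EW} J.-H. Eschenburg and M. Y. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

\bibitem{GH} A. Girouard and T. H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

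\bibitem{JTZ} A. Jim\'enez, C. Tapia Chinchay and D. Zhou, \emph{A lower bound for the first eigenvalue of a minimal hypersurface in the sphere}, arXiv:2405.20545.

\bibitem{LZ} F. Li and Y. Zhao, \emph{Conformal boundary deformations under Ricci lower bounds: eigenvalue counterexamples}, arXiv:2608.25391.

\bibitem{SWW} J. Sun, L. Wang and T. Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem{TangYan} Z. Tang and W. Yan, \emph{Isoparametric foliation and Yau conjecture on the first eigenvalue}, J. Differential Geom. \textbf{94} (2013), 521--540.

\bibitem{Top} V. A. Toponogov, \emph{Evaluation of the length of a closed geodesic on a convex surface}, Dokl. Akad. Nauk SSSR \textbf{124} (1959), 282--284.

\bibitem{Wang} X. Wang, \emph{On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below}, J. Geom. Anal. \textbf{31} (2021), 3988--4003.

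\bibitem{XX} C. Xia and C. Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024), 759--778.

\bibitem{Yau} S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 669--706.

\bibitem{Zhao} Y. Zhao, \emph{The first eigenvalue of embedded minimal hypersurfaces in the unit sphere}, arXiv:2603.20890.

\bibitem{Zhu} J. J. Zhu, \emph{Minimal hypersurfaces with small first eigenvalue in manifolds of positive Ricci curvature}, J. Topol. Anal. \textbf{9} (2017), 505--532; arXiv:1512.00105.

\end{thebibliography}

\end{document}
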